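\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\Tn}[1]{\Bigl[\!\!\Bigl[#1\Bigr]\!\!\Bigr]}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title[Sharp weak error estimates for the stochastic Burgers equation]{Sharp weak error estimates of Galerkin approximations for the stochastic Burgers equation driven by general additive noise}
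\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp weak error estimates for spectral Galerkin approximations with $N$ modes of the stochastic viscous Burgers equation. They apply to every additive Wiener noise whose stochastic convolution takes values in $L^2$, and they are uniform over times bounded away from zero. For trace-class noise the weak error is $o(N^{-2})$ as soon as the $L^2$ norm of the initial value has a finite fourth moment, and neither the rate nor the moment can be improved. For covariances commuting with the Laplacian we identify the leading term of the error, which is $1/(4\pi^2N)$ for space-time white noise. Without commutativity, the weak order can be smaller than twice the strong order when the latter exceeds one.
\end{abstract}

\maketitle

\section{Introduction}

Weak error estimates measure how well a numerical scheme reproduces the law of the solution of a stochastic partial differential equation. For parabolic equations one expects the weak order to be twice the strong order. When the nonlinearity is not globally Lipschitz continuous, this is usually proved up to an arbitrarily small loss, on a bounded time interval, and under strong conditions on the initial value. The purpose of this article is to remove these restrictions for the spectral Galerkin discretization of the stochastic Burgers equation, and to prove matching lower bounds.

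Let $A$ be the Dirichlet Laplacian on $L^2=L^2(0,1)$, with eigenfunctions $h_k=\sqrt2\sin(k\pi\cdot)$, and let $P_N$ be the orthogonal projection onto the span of $h_1,\dots,h_N$. We study the equation
\begin{equation}\label{eq:SPDE}
dX(t)=\bigl[AX(t)+\nabla(X(t)^2)\bigr]\,dt+dW^Q(t),\qquad X(0)=X_0,
\end{equation}
where $W^Q$ is a possibly cylindrical Wiener process with covariance $Q$, and its approximation
\begin{equation}\label{eq:Gal}
dX_N(t)=\bigl[AX_N(t)+P_N\nabla(X_N(t)^2)\bigr]\,dt+P_N\,dW^Q(t),\qquad X_N(0)=P_NX_0.
\end{equation}
Let $\cT$ be the set of $\varphi\in C^1(L^2,\R)$ such that both $\varphi$ and $D\varphi$ are $1$-Lipschitz. It contains a positive multiple of each $C^2$ function with bounded first and second derivatives. The weak error is
\[
\eps_N(t)=d\bigl(X(t),X_N(t)\bigr),\qquad\text{where}\quad d(F,F')=\sup_{\varphi\in\cT}\bigl|\E[\varphi(F)]-\E[\varphi(F')]\bigr|.
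\]

The first weak rate for this problem is due to Br\'ehier, Cox and Millet~\cite[Theorem 5.1]{BCM}. They assume that $Q$ is of trace class, that $\E[\exp(\gamma_0\|X_0\|_{L^2}^2)]<\infty$ for some $\gamma_0>0$, and that $\E[\|(-A)^{1/4+\delta_0}X_0\|_{L^2}^p]<\infty$ for some $p>32$ and $\delta_0>0$. At a fixed time they obtain every order strictly below $2\wedge(\frac32+2\delta_0)$. For regular data this is twice the strong order obtained in~\cite{HJ}. They leave open the case of white noise, the question of lower bounds, and the influence of the regularity of $X_0$. Since then, Zhang, Zou and Cao~\cite{ZZC} have obtained every order strictly below $1-4\gamma$ for $Q=(-A)^{2\gamma}$, $\gamma\in[0,\frac14)$, and deterministic $X_0\in W^{1,2}_0$. For finite elements and trace-class noise, Li, Xie and Zhou~\cite{LXZ} have obtained every order below $2$ for moments of terminal $L^q$ norms, and order $2$ for moments of space-time norms. Perturbations of $Q$ are studied in~\cite{CU}, and lower bounds for linear equations are given in~\cite{CJK}.

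Set $q_k=\langle Qh_k,h_k\rangle$. Our only standing assumption is $\sum_kq_k/k^2<\infty$, which is necessary and sufficient for the stochastic convolution to take values in $L^2$. The main result, Theorem~\ref{thm:main}, states that for every $\tau>0$
\begin{equation}\label{eq:intro}
\sup_{t\ge\tau}\eps_N(t)\le C(\tau,Q)\bigl(1+\E[\|X_0\|_{L^2}^4]\bigr)\Bigl(\frac1{N^2}+\sum_{k\in\N}\frac{q_k}{k^2+N^2}\Bigr).
\end{equation}
Together with the refinements in Theorem~\ref{thm:fine} and the examples in Proposition~\ref{prop:opt}, it gives the following picture.
\begin{itemize}
\item For trace-class noise the weak error is $o(N^{-2})$, and no better rate holds for all such noises. The initial value needs neither regularity nor exponential moments. The exponent $4$ in~\eqref{eq:intro} cannot be lowered.
\item Suppose that $\sum_{k>n}q_k/k^2=O(n^{-2\beta})$, which corresponds to strong order $\beta$. If $\beta<1$, the weak error is $O(N^{-2\beta})$. If $\beta>1$, it is $O(N^{-1-\beta})$ for regular data, and this order is attained by a noise of rank one.
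\item If in addition $Q$ commutes with $A$, then for every $\beta>0$, and for regular data when $\beta>1$, the weak error is half the mean square error up to $o(N^{-2\beta})$. For space-time white noise and any deterministic $X_0\in L^2$ one has $\eps_N(t)\sim1/(4\pi^2N)$.
\end{itemize}

The proofs do not use Kolmogorov equations. We write $X-X_N$ as the sum of the tail of the stochastic convolution, finitely many high-frequency correctors, and a remainder which is quadratic in the high frequencies. The remainder solves a linear equation which contracts the $L^1$ norm. Cui and Sun~\cite{CS} have used $L^1$ stability to avoid exponential moments in the strong error analysis for white noise, and they also compare $X$ with the sum of $X_N$ and the linear tail. The correctors are close in spirit to approximate inertial manifolds~\cite{FMT}. In the commuting case we change the sign of the high modes of the noise. This exploits the independence of low and high modes, as does the analysis in~\cite{BHS}. The moment bounds combine a nonlinear version of the random damping in~\cite{DPD} with the background function method of~\cite{NST}. They show that, at positive times, the moments of $X_N$ are bounded uniformly over initial values of norm at most $N$.

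We do not treat time discretization. The optimality of the fourth moment is shown for $Q=0$, and fewer moments may suffice for the slower rates associated with rough noise.

Section~\ref{sec:prelim} describes the setting. Section~\ref{sec:bounds} states the moment and regularity bounds, which are proved in Appendix~\ref{app}. Section~\ref{sec:lin} treats the linearized equation. The weak error estimates are stated and proved in Section~\ref{sec:weak}, and their optimality is the subject of Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The norm and inner product of $L^2$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We set $\lambda_k=\pi^2k^2$ and $y^{(k)}=\langle y,h_k\rangle$. For real $n\ge0$, $P_n$ is the projection onto the span of $\{h_k:k\le n\}$, and $P_n^\perp=I-P_n$. We also set $P_\infty=I$. For $N\in\N$ define
\begin{equation}\label{eq:Nnorm}
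|y|_N^2=\sum_{k\in\N}\Bigl(1\wedge\frac kN\Bigr)^2|y^{(k)}|^2=\frac1{N^2}\sum_{n=0}^{N-1}(2n+1)\|P_n^\perp y\|^2.
\end{equation}
For a random variable $F$ with values in $L^2$ or $\R$, and $p\in[1,\infty)$, we write $\tn{F}_p=(\E[\|F\|^p])^{1/p}$.

Positive constants $c,C$ may depend on $Q$ and on the fixed parameters $p,r,\tau$ below. They depend neither on time, nor on the frequencies $n,M,N$, nor on the initial value $x$. Constants which may also depend on $\|x\|$ are denoted by $C_x$.

\subsection{Some inequalities}
One has $\|v\|_{L^\infty}^2\le\|v\|\|\nabla v\|$ for $v\in W^{1,2}_0$. Hence, for $0<n\le N$,
\begin{equation}\label{eq:Bern}
\|P_ny\|_{L^\infty}^2\le\pi N\|P_Ny\|\,|P_Ny|_N\le\pi\min\bigl(N\|P_Ny\|^2,N^2|y|_N^2\bigr),\qquad\|P_n^\perp y\|\le\tfrac Nn|y|_N.
\end{equation}
For $f\in L^1$ we identify $\nabla f$ with the formal series $-\sum_k\langle f,\nabla h_k\rangle h_k$. For $t>0$ and $n\ge0$ one has
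\begin{gather}
\|P_n^\perp e^{tA}\nabla f\|\le Ce^{-n^2t}\min\bigl(t^{-3/4}\|f\|_{L^1},\,t^{-1/2}\|f\|\bigr),\label{eq:heat}\\
\|e^{tA}f\|\le Ct^{-1/4}\|f\|_{L^1},\qquad\|e^{tA}\nabla f\|_{L^1}\le Ct^{-1/2}\|f\|_{L^1}.\label{eq:heat2}
\end{gather}
The last bound follows from the method of images, and the others from Parseval's identity. Set
\[
\cI f(t)=\int_0^te^{(t-s)A}\nabla f(s)\,ds.
\]
If $f\in L^8_{\rm loc}([0,\infty);L^1)$, then $\cI f$ is continuous in $L^2$, and H\"older's inequality gives
\begin{equation}\label{eq:I8}
\|P_n^\perp\cI f(t)\|\le C(1+n)^{-1/4}\|f\|_{L^8(0,t;L^1)}.
\end{equation}
For $n<1$ we use here that $P_n^\perp=P_{1/2}^\perp=I$.

Since $h_kh_l=\cos((k-l)\pi\cdot)-\cos((k+l)\pi\cdot)$, for $y,y'\in L^2$ and $n\ge n'$ one has
\begin{equation}\label{eq:freq}
P_{n+n'}^\perp\nabla(P_ny\,P_{n'}y')=0,\qquad P_{n-n'}\nabla(P_n^\perp y\,P_{n'}y')=0.
\end{equation}
In particular,
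\begin{equation}\label{eq:square}
P_n^\perp\nabla(y^2)=P_n^\perp\nabla\bigl((y+P_{n/2}y)\,P_{n/2}^\perp y\bigr).
\end{equation}

\subsection{Setting}
Let $Q=(Q_{kl})_{k,l\in\N}$ be a symmetric nonnegative definite matrix, and let $q_k=Q_{kk}$. Let $(w_k)_{k\in\N}$ be a jointly Gaussian family of Brownian motions with $\E[w_k(s)w_l(t)]=Q_{kl}(s\wedge t)$, and write formally $W^Q=\sum_kw_kh_k$. The covariance commutes with $A$ when the matrix $Q$ is diagonal. Throughout we assume that
\begin{equation}\label{eq:sigma}
\sigma_n^2=\sum_{k>n}\frac{q_k}{2\lambda_k}<\infty,\qquad n\ge0.
\end{equation}
The stochastic convolution $Z(t)=\int_0^te^{(t-s)A}dW^Q(s)$ is Gaussian, and so $\tn{P_n^\perp Z(t)}_p\le C\sigma_n$. Thus $Z(t)\in L^2$ almost surely for each $t$, and the paths of $Z$ belong to $L^{16}_{\rm loc}([0,\infty);L^2)$. Continuity of these paths is not needed.

The initial value $X_0$ takes values in $L^2$ and is independent of $W^Q$. For $M\in\N\cup\{\infty\}$, a solution is a process $X_M$ such that $X_M-P_MZ$ is continuous in $L^2$ and
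\begin{equation}\label{eq:mild}
X_M(t)=P_M\bigl(e^{tA}X_0+Z(t)+\cI(X_M^2)(t)\bigr).
\end{equation}
We write $X=X_\infty$. Existence and uniqueness are part of Lemma~\ref{lem:apriori}. For trace-class $Q$, uniqueness shows that $X$ is the usual continuous solution considered in~\cite{BCM}.

For $r\in\N$, $n>0$ and $x\in L^2$, we measure the regularity of the noise and of the data by
\[
\rho_r(n)^2=n^{-2r}+\sum_{k\in\N}\frac{q_k}{2\lambda_k}\Bigl(1\wedge\frac kn\Bigr)^{2r},\qquad
\chi_r(n,x)^2=\sum_{k\in\N}\frac{|x^{(k)}|^2}{2\lambda_k}\Bigl(1\wedge\frac kn\Bigr)^{2r}.
\]
For $n\ge1$ one has $\sigma_n\le\rho_r(n)\le\rho_1(n)\le C$. Replacing $n$ by $an$, with $a\in(0,1]$, increases $\rho_r$ and $\chi_r$ by at most the factor $a^{-r}$. The last factor in~\eqref{eq:intro} is comparable to $\rho_1(N)^2$.

\section{Moment bounds and regularity properties}\label{sec:bounds}

In this section and the next, $X_0=x$ is deterministic, $M\in\N\cup\{\infty\}$ and $\tau\in(0,\frac12]$. The two lemmas below are proved in Appendix~\ref{app}.

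\begin{lemma}\label{lem:apriori}
Almost surely, equation~\eqref{eq:mild} has a unique solution for all $x$ and $M$. There is a random variable $\xi\ge1$ with finite moments of all orders, depending only on the noise on $[0,1]$, such that $\|Z\|_{L^{16}(0,1;L^2)}\le\xi$ and, for all $x$ and $M$,
\begin{gather}
\sup_{t\in[0,1]}\|X_M(t)-P_MZ(t)\|\le2\|x\|+\xi,\qquad\|X_M(1)\|\le\tfrac12\|x\|+\xi,\label{eq:ap1}\\
\sup_{t\in[\tau,1]}\|X_M(t)-P_MZ(t)\|\le C\xi\qquad\text{if }\|x\|\le M.\label{eq:ap2}
\end{gather}
\end{lemma}

Restarting the equation at integer times gives independent copies $\xi_j$ of $\xi$ such that
\begin{equation}\label{eq:chain}
\|X_M(j+1)\|\le\tfrac12\|X_M(j)\|+\xi_j,\qquad\|X_M\|_{L^{16}(j,j+1;L^2)}\le2\|X_M(j)\|+2\xi_j.
\end{equation}
Combining this with~\eqref{eq:ap1} on each unit interval, and with~\eqref{eq:ap2} on the first one, we obtain
\begin{equation}\label{eq:mom}
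\sup_{t\ge0}\tn{X_M(t)}_p\le C(1+\|x\|),\qquad\sup_{t\ge\tau}\tn{X_M(t)}_p\le C\quad\text{if }\|x\|\le M.
\end{equation}

\begin{lemma}\label{lem:reg}
Let $r,N\in\N$, $n\ge1$ and $p\in[1,\infty)$.
\begin{enumerate}[(i)]
\item If $\|x\|\le M$ and $t\ge\tau$, then
\begin{gather*}
\tn{P_n^\perp(X_M-P_MZ)(t)}_p\le Cn^{-1/2}\rho_r(n),\qquad\tn{P_n^\perp X_M(t)}_p\le C\rho_r(n),\\
\tn{\,|X_M(t)|_N}_p\le C\rho_1(N),\qquad\tn{X(t+N^{-2})-X(t)}_p\le C\rho_1(N).
\end{gather*}
\item For all $x$,
\[
\Tn{\Bigl(\int_0^1|X_M(t)|_N^2\,dt\Bigr)^{1/2}}_p\le C(1+\|x\|)\rho_1(N),\qquad
\Tn{\sup_{t\le1}\|P_NX_M(t)\|}_p\le C(\|x\|+N^{1/2}).
\]
\item Set $\cN_p(f)=(\int_0^1\tn{f(t)}_p^2\,dt)^{1/2}$. For all $x$,
\[
\cN_p\bigl(P_n^\perp(X_M-P_MZ)\bigr)\le C_x\bigl(n^{-1/2}\rho_r(n)+\chi_r(n,x)\bigr).
\]
\end{enumerate}
\end{lemma}

\section{Stability properties of the linearized equation}\label{sec:lin}

The difference of two solutions satisfies a linear equation whose coefficient is their sum. The main result of this section is a bound for that equation which is uniform in time and quadratic in the initial value.

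\begin{theo}\label{thm:stab}
Let $b=X+X'$. Here $X'$ is either $X_N$ with $N\ge\|x\|$, or the solution of~\eqref{eq:SPDE} with the same initial value $x$ and another noise having the same law. Let $G$ be a process with paths in $L^8_{\rm loc}([0,\infty);L^1)$, and let $R$ be a continuous $L^2$-valued solution of $R=\cI(bR+G)$. Then for all $t\ge2\tau$
\[
\tn{R(t)}_p\le C(1+\|x\|^2)\Tn{\int_0^1\|G(s)\|_{L^1}\,ds}_{2p}+C\sup_{s\ge\tau}\tn{\,\|G(s)\|_{L^1}}_{2p}.
\]
\end{theo}

We first consider a deterministic $b\in L^{16}_{\rm loc}([0,\infty);L^2)$. For $\eta_0=f$ or $\eta_0=\nabla f$, with $f\in L^1$, let $U(t,s)\eta_0=\eta(t)$ be the solution of
\begin{equation}\label{eq:eta}
\eta(t)=e^{(t-s)A}\eta_0+\int_s^te^{(t-u)A}\nabla\bigl(b(u)\eta(u)\bigr)\,du,\qquad t>s,
\end{equation}
such that $(t-s)^{3/4}\|\eta(t)\|$ is bounded on bounded intervals.

\begin{lemma}\label{lem:U}
The operators $U(t,s)$ are well defined and form an evolution family.
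\begin{enumerate}[(i)]
\item There is $c_0>0$ such that, if $\delta^{3/16}\|b\|_{L^{16}(s,s+\delta;L^2)}\le c_0$, then
\[
\|U(s+\delta,s)f\|\le C\delta^{-1/4}\|f\|_{L^1},\qquad\|U(s+\delta,s)\nabla f\|_{L^1}\le C\delta^{-1/2}\|f\|_{L^1}.
\]
\item One has $\|U(t,s)\|_{\mathcal L(L^1)}\le1$. For each $K$ there is $\theta(K)>0$ such that $\|b\|_{L^{16}(s,s+1;L^2)}\le K$ implies $\|U(s+1,s)\|_{\mathcal L(L^1)}\le1-\theta(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,a'\in[0,\frac34]$, H\"older's inequality gives
\[
\int_s^t(t-u)^{-a}(u-s)^{-a'}\|b(u)\|\,du\le C(t-s)^{15/16-a-a'}\|b\|_{L^{16}(s,t;L^2)}.
\]
Take $a=\frac34$ and use~\eqref{eq:heat}. Under the condition in (i), the integral operator in~\eqref{eq:eta} has norm at most $\frac12$ for the norms $\sup_{s<t\le s+\delta}(t-s)^{a'}\|\eta(t)\|$, $a'\in\{\frac14,\frac34\}$. This gives existence, uniqueness and continuous dependence on $b$ on short intervals, and then on all intervals by composition. It also gives the first bound in (i), and $\|U(t,s)\nabla f\|\le C(t-s)^{-3/4}\|f\|_{L^1}$ for $t\le s+\delta$. Inserting the latter in~\eqref{eq:eta}, and using~\eqref{eq:heat2} and the display with $(a,a')=(\frac12,\frac34)$, yields the second bound.

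In (ii) we may assume by continuity that $b$ is smooth with compact support in $(0,1)$, and we extend it by zero. Then $U$ transports the densities of the diffusion $dz_u=-b(u,z_u)\,du+\sqrt2\,dB_u$ killed on leaving $(0,1)$. Hence it contracts $L^1$. It remains to bound from below the probability of the event $\mathsf E$ that this diffusion exits during $[s,s+1]$.

Let $\mathbf P$ be the law of the diffusion without drift, and let $\mathcal E$ be the Girsanov density on $[s,s+1]$. The Cauchy--Schwarz inequality gives, uniformly in the starting point,
\[
c\le\mathbf P(\mathsf E)^2\le\mathbf E[\mathcal E1_{\mathsf E}]\,\mathbf E[\mathcal E^{-1}],\qquad
\mathbf E[\mathcal E^{-1}]^2\le\mathbf E\Bigl[\exp\Bigl(\frac32\int_s^{s+1}b(u,z_u)^2\,du\Bigr)\Bigr].
\]
If $[s',s'+\delta]\subset[s,s+1]$, then for any position at time $s'$
\[
\mathbf E\int_{s'}^{s'+\delta}b(u,z_u)^2\,du\le\int_{s'}^{s'+\delta}(u-s')^{-1/2}\|b(u)\|^2\,du\le C\delta^{3/8}K^2.
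\]
Khas'minskii's lemma~\cite{Kh} states that a nonnegative additive functional, whose mean is at most $\frac12$ from every starting time and position, has exponential moment at most $2$. We apply it on intervals whose length depends only on $K$, and use the Markov property. This bounds $\mathbf E[\mathcal E^{-1}]$ in terms of $K$, and so $\mathbf E[\mathcal E1_{\mathsf E}]\ge\theta(K)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Fubini's theorem and uniqueness give $R(t)=\int_0^tU(t,s)\nabla G(s)\,ds$. Let $\Gamma(t,s)$ be the norm of $U(t,s)\nabla$ from $L^1$ to $L^2$. If $\delta_1+\delta_2\le t-s$, and if Lemma~\ref{lem:U}(i) applies on $[s,s+\delta_1]$ and on $[t-\delta_2,t]$, then
\begin{equation}\label{eq:Gamma}
\Gamma(t,s)\le C\delta_1^{-1/2}\delta_2^{-1/4}\|U(t-\delta_2,s+\delta_1)\|_{\mathcal L(L^1)}.
\end{equation}

{\bf The case $s\le\tau$.} Let $\xi'$ be the analogue of $\xi$ for $X'$. By Lemma~\ref{lem:apriori}, for $\delta\le\frac12$,
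\[
\|b\|_{L^{16}(s,s+\delta;L^2)}\le4\delta^{1/16}\|x\|+2(\xi+\xi').
\]
We may therefore choose, with $c$ small,
\[
\delta_1=c\tau(1+\|x\|)^{-4}(\xi+\xi')^{-6},\qquad\delta_2=c\tau\bigl(1+\|b\|_{L^{16}(t-\tau,t;L^2)}\bigr)^{-6}.
\]
The contraction property and~\eqref{eq:mom} give $\tn{\sup_{s\le\tau}\Gamma(t,s)}_{2p}\le C(1+\|x\|^2)$.

{\bf The case $s\ge\tau$.} Let $h=\frac12(1\wedge(t-s))$ and choose
\[
\delta_1=\delta_2=ch\bigl(1+\|b\|_{L^{16}(s,s+h;L^2)}+\|b\|_{L^{16}(t-h,t;L^2)}\bigr)^{-6}.
\]
By~\eqref{eq:mom}, one has $\tn{\delta_1^{-3/4}}_{4p}\le Ch^{-3/4}$. If $t-s\ge8$, then $[s+1,t-1]$ contains $n\ge(t-s)/2$ consecutive intervals $[j,j+1]$, with $j_0\le j<j_0+n$. By~\eqref{eq:chain},
\[
\sum_j\|b\|_{L^{16}(j,j+1;L^2)}\le4\|X(j_0)\|+4\|X'(j_0)\|+6\sum_j(\xi_j+\xi_j').
\]
Let $K=50\,\E[\xi]$. Each of the sequences $(\xi_j)$ and $(\xi_j')$ is i.i.d.\ with all moments finite, so its centered sum is $O(n^{1/2})$ in every $L^{p'}(\Omega)$, $p'<\infty$. By~\eqref{eq:mom} and Markov's inequality, the probability that the right-hand side exceeds $Kn/2$ decays faster than any power of $n$. Outside this event, at least $n/2$ intervals satisfy the condition of Lemma~\ref{lem:U}(ii). The last factor in~\eqref{eq:Gamma} is then at most $(1-\theta(K))^{n/2}$, and it is always at most $1$. Consequently, for all $t>s\ge\tau$,
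\[
\tn{\Gamma(t,s)}_{2p}\le C(t-s)^{-3/4}(1+t-s)^{-1}.
\]
This function of $t-s$ is integrable on $(0,\infty)$. The inequalities of Minkowski and H\"older conclude the proof.
\end{proof}

\section{Weak error estimates for the spectral Galerkin approximation}\label{sec:weak}

We now state the main result. Recall that~\eqref{eq:sigma} is the only condition on the noise.

\begin{theo}\label{thm:main}
For every $\tau>0$ there is $C(\tau,Q)<\infty$ such that, for all $X_0\in L^4(\Omega;L^2)$ and $N\in\N$,
\[
\sup_{t\ge\tau}\eps_N(t)\le C(\tau,Q)\bigl(1+\E[\|X_0\|^4]\bigr)\Bigl(\frac1{N^2}+\sum_{k\in\N}\frac{q_k}{k^2+N^2}\Bigr).
\]
\end{theo}

The second result gives a lower bound, rates beyond $N^{-2}$, and the leading term in the commuting case.

\begin{theo}\label{thm:fine}
Let $X_0=x\in L^2$, $\tau>0$ and $r\in\N$. Write $\rho=\rho_r(N)$, $\chi=\chi_r(N,x)$ and $\Theta_N=(\rho+\chi)(N^{-1/2}\rho+\chi)$. The following bounds hold for all $N\in\N$ and $t\ge\tau$.
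\begin{enumerate}[(i)]
\item One has
\[
\tfrac12\sigma_N^2-C\bigl(N^{-1/2}\rho^2+\sigma_N^4\bigr)\le\eps_N(t)\le C_x\bigl(\rho_1(N)\rho+\chi^2\bigr).
\]
\item If $Q$ is diagonal, then
\[
d\bigl(X(t),X_N(t)+P_N^\perp Z(t)\bigr)\le C_x\Theta_N,\qquad\bigl|\eps_N(t)-\tfrac12\sigma_N^2\bigr|\le C_x(\Theta_N+\sigma_N^4).
\]
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:rates}
Let $\tau>0$. The following estimates hold as $N\to\infty$, uniformly in $t\ge\tau$.
\begin{enumerate}[(i)]
\item Let $\E[\|X_0\|^4]<\infty$. If $\Tr Q<\infty$, then $\eps_N(t)=o(N^{-2})$. If $\sigma_n=O(n^{-\beta})$ with $\beta\in(0,1)$, then $\eps_N(t)=O(N^{-2\beta})$.
\item Let $\sigma_n=O(n^{-\beta})$ with $\beta>0$, and let $X_0=x\in L^2$ satisfy $\sum_kk^{2\beta-2}|x^{(k)}|^2<\infty$. If $\beta>1$, then $\eps_N(t)=O(N^{-1-\beta})$. If $Q$ is diagonal, then for every $\beta>0$
\[
\eps_N(t)=\tfrac12\sigma_N^2+o(N^{-2\beta}).
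\]
\end{enumerate}
\end{cor}

\begin{proof}
If $\sigma_n=O(n^{-\beta})$ and $r>\beta$, then summation over dyadic blocks gives $\rho_r(N)=O(N^{-\beta})$. For $x$ as in (ii), dominated convergence gives $\chi_r(N,x)=o(N^{-\beta})$. If $\Tr Q<\infty$, which holds when $\beta>1$, then $\rho_1(N)=O(N^{-1})$. These facts and the two theorems prove all claims but the first.

For the first claim, dominated convergence gives $\rho_2(N)+\chi_2(N,x)=o(N^{-1})$ for every $x\in L^2$. Theorem~\ref{thm:fine}(i) thus proves it for deterministic data. For random data we condition on $X_0$ and use dominated convergence once more, the domination being provided by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Let $Q=(-A)^{2\gamma}$ with $\gamma\in(-\infty,\frac14)$. Corollary~\ref{cor:rates}(ii) applies with $\beta=\frac12-2\gamma$ and gives
\[
\eps_N(t)\sim\frac{\pi^{4\gamma-2}}{4(1-4\gamma)}\,N^{-(1-4\gamma)}.
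\]
For $\gamma\ge-\frac14$, and so in the whole range treated in~\cite{ZZC}, this holds for every $x\in L^2$. Moreover, for any $Q$ and $x$ as in Corollary~\ref{cor:rates}(ii), the formulas~\eqref{eq:decomp}, \eqref{eq:late} and~\eqref{eq:R} below show that $\E[\|X(t)-X_N(t)\|^2]=\sigma_N^2+o(N^{-2\beta})$. In the commuting case the weak error is therefore half the mean square error, up to $o(N^{-2\beta})$.
\end{rem}

\subsection{Decomposition of the error}
Fix $r\in\N$, and set $m=2r+1$ and $\ell=N/(2m)$. In this subsection we assume that
\begin{equation}\label{eq:regime}
X_0=x,\qquad\|x\|^2\le N,\qquad N\ge2m.
\end{equation}
We use the notation of Theorem~\ref{thm:fine}, and set $\bar\rho=\rho+\chi$. Let $b=X+X_N$ and define
\[
S_0=P_N^\perp\bigl(e^{tA}x+Z+\cI(X_N^2)\bigr),\qquad S_{j+1}=\cI(P_\ell b\,S_j),\qquad S=\sum_{j=0}^mS_j,\qquad F=S-P_N^\perp Z.
\]
By~\eqref{eq:freq} one has $P_{N-j\ell}S_j=0$, so that $S_j=P_{N/2}^\perp S_j$ for $j\le m$. Subtracting the mild equations gives $X-X_N=S_0+\cI(b(X-X_N))$. Therefore
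\begin{equation}\label{eq:decomp}
X-X_N=P_N^\perp Z+F+R,\qquad R=\cI(bR+G),\qquad G=P_\ell^\perp b\,S+P_\ell b\,S_m.
\end{equation}
The main part of $G$ is $G_0=\bar Z\,P_N^\perp Z$, where $\bar Z=P_\ell^\perp(Z+P_NZ)$. One has
\begin{equation}\label{eq:G0}
\sup_{t\ge0}\tn{\,\|G_0(t)\|_{L^1}}_p\le C\rho^2,\qquad G-G_0=(P_\ell^\perp b-\bar Z)S+\bar ZF+P_\ell b\,S_m.
\end{equation}

For a process $f$ with values in $L^2$ or $\R$, we write $f=\cO(a)$ if $\sup_{t\ge\tau}\tn{f(t)}_p\le Ca$ for all $p$ and all $\tau>0$. We write $f=\cO_x(a)$ if this holds with $C_x$. When $n\ge\ell$ and $a\ge N^{-C}$, we shall use the rules
\begin{equation}\label{eq:rule}
\|f\|_{L^1}=\cO(a)\ \Rightarrow\ P_n^\perp\cI f=\cO(N^{-1/2}a),\qquad f=\cO(a)\ \Rightarrow\ P_n^\perp\cI f=\cO(N^{-1}a),
\end{equation}
and their analogues for $\cO_x$. They hold whenever $\sup_{t\ge0}\tn{\,\|f(t)\|_{L^1}}_p$ is bounded by a polynomial in $N$ for each $p$. Indeed, by~\eqref{eq:heat} the integral over $[0,\tau/2]$ is then exponentially small in $N$, and the rest of the integral has the stated size. By~\eqref{eq:heat}, \eqref{eq:mom} and~\eqref{eq:regime}, every integrand below has such a polynomial bound.

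\begin{lemma}\label{lem:late}
Let $\alpha=\rho_1(N)\wedge N^{-1/2}$. Then, for $j\le m$,
\begin{equation}\label{eq:late}
S_j=\cO(\alpha^j\rho),\qquad F=\cO(\alpha\rho),\qquad\|G-G_0\|_{L^1}=\cO(N^{-1/2}\rho^2).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:Bern}, \eqref{eq:mom} and Lemma~\ref{lem:reg}(i), the $L^\infty$ norms of $P_\ell b$ and of $X_N+P_{N/2}X_N$ are $\cO(N\alpha)$. Hence~\eqref{eq:square} and the second rule in~\eqref{eq:rule} give $S_0-P_N^\perp Z=\cO(\alpha\rho)$. The same rule gives the bounds on $S_j$ by induction, and the bound on $F$ follows. Finally, $\alpha^m\le N^{-r-1/2}\le N^{-1/2}\rho$, and $P_\ell^\perp b-\bar Z=\cO(N^{-1/2}\rho)$ by Lemma~\ref{lem:reg}(i). The last claim now follows from~\eqref{eq:G0}.
\end{proof}

The next lemma controls the initial layer. Its first bound, multiplied by the factor $1+\|x\|^2$ in Theorem~\ref{thm:stab}, produces the fourth moment.

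\begin{lemma}\label{lem:layer}
For all $p\in[1,\infty)$,
\[
\Tn{\int_0^1\|G\|_{L^1}\,dt}_p\le C(1+\|x\|^2)\rho_1(N)^2,\qquad\Tn{\int_0^1\|G-G_0\|_{L^1}\,dt}_p\le C_x\Theta_N.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_{(s)}$ for the norm of $L^s(0,1;L^2)$, and set
\[
\Lambda=1+N^{-1/2}\sup_{t\le1}\bigl(\|P_NX\|+\|X_N\|\bigr),\qquad
\Xi=\bigl\||X|_N+|X_N|_N\bigr\|_{L^2(0,1)}+\|P_N^\perp Z\|_{(2)}+\frac{\|x\|}N.
\]
By Lemma~\ref{lem:reg}(ii) and~\eqref{eq:regime}, one has $\tn{\Lambda}_p\le C$ and $\tn{\Xi}_p\le C(1+\|x\|)\rho_1(N)$ for all $p$. By~\eqref{eq:Bern}, the function $\vartheta(t)=N^{-1}\|P_\ell b(t)\|_{L^\infty}$ satisfies
\[
\|\vartheta\|_{L^\infty(0,1)}\le C\Lambda,\qquad\|\vartheta\|_{L^4(0,1)}^2\le CN^{-1/2}\Lambda\Xi.
\]
Young's convolution inequality, \eqref{eq:heat} and~\eqref{eq:square} give
\[
\|S_0\|_{(2)}\le C\Lambda\Xi,\qquad\|S_{j+1}\|_{(s)}\le C\|\vartheta S_j\|_{(s)}\quad(j<m,\ s\ge1).
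\]
Thus $\|S\|_{(2)}\le C\Lambda^{m+1}\Xi$. Using H\"older's inequality in the first two steps, we also get
\[
\|S_2\|_{(1)}\le C\|\vartheta\|_{L^4(0,1)}\|S_1\|_{(4/3)}\le C\|\vartheta\|_{L^4(0,1)}^2\|S_0\|_{(2)},
\]
and so $\|S_m\|_{(1)}\le CN^{-1/2}\Lambda^m\Xi^2$. Therefore
\[
\int_0^1\|G\|_{L^1}\,dt\le\|P_\ell^\perp b\|_{(2)}\|S\|_{(2)}+N^{1/2}\Lambda\|S_m\|_{(1)}\le C\Lambda^{m+1}\Xi^2,
\]
which proves the first bound.

For the second, Lemma~\ref{lem:reg}(iii), \eqref{eq:mom}, \eqref{eq:square} and the $L^1$ bound in~\eqref{eq:heat} give
\[
\cN_p(P_\ell^\perp b-\bar Z)+\cN_p(S_0-P_N^\perp Z)\le C_x(N^{-1/2}\rho+\chi),\qquad\cN_p(S_{j+1})\le C_xN^{-1/2}\cN_{2p}(S_j).
\]
Hence $\cN_p(S)\le C_x\bar\rho$, $\cN_p(F)\le C_x(N^{-1/2}\rho+\chi)$ and $\cN_p(S_m)\le C_xN^{-1/2}\rho\bar\rho$. It remains to apply the Cauchy--Schwarz inequality to each of the three terms in~\eqref{eq:G0}.
\end{proof}

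Theorem~\ref{thm:stab}, the two lemmas and~\eqref{eq:G0} yield
\begin{equation}\label{eq:R}
R=\cO\bigl((1+\|x\|^4)\rho_1(N)^2\bigr),\qquad R=\cO_x(\bar\rho^{\,2}).
\end{equation}
It remains to treat the term $P_N^\perp Z$ in~\eqref{eq:decomp}. Here we use that it is centered and depends mostly on the recent past of the noise.

\begin{lemma}\label{lem:cross}
Let $\tau\in(0,\frac12]$. For $t\ge2\tau$ one has $d\bigl(X(t),X(t)-P_N^\perp Z(t)\bigr)\le C\rho_1(N)\sigma_N$.
\end{lemma}

\begin{proof}
By Taylor's formula, and since $\sigma_N\le\rho_1(N)$, it suffices to bound $\E[D\varphi(X(t)).P_N^\perp Z(t)]$ for $\varphi\in\cT$. Let $t_j=t-jN^{-2}$ and $J=\lfloor\tau N^2\rfloor$, and write
\[
P_N^\perp Z(t)=\sum_{j=0}^{J-1}\zeta_j+e^{(t-t_J)A}P_N^\perp Z(t_J),\qquad\zeta_j=\int_{t_{j+1}}^{t_j}e^{(t-s)A}P_N^\perp\,dW^Q(s).
\]
The variable $\zeta_j$ is centered and independent of $X(t_{j+1})$, and $\tn{\zeta_j}_2\le e^{-j}\sigma_N$. By Lemma~\ref{lem:reg}(i),
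\[
\bigl|\E[D\varphi(X(t)).\zeta_j]\bigr|\le\tn{X(t)-X(t_{j+1})}_2\,\tn{\zeta_j}_2\le C(j+1)e^{-j}\rho_1(N)\sigma_N.
\]
This is summable in $j$. The remaining term contributes at most $e^{-J}\sigma_N\le CN^{-1}\sigma_N$.
\end{proof}

\subsection{Proofs of the theorems}
Since $\tau>0$ is arbitrary, it suffices to consider $t\ge2\tau$ with $\tau\le\frac12$. Under~\eqref{eq:regime}, the decomposition~\eqref{eq:decomp} and Lemmas~\ref{lem:late} and~\ref{lem:cross} give
\begin{equation}\label{eq:master}
\eps_N(t)\le C\rho_1(N)\sigma_N+\E[\|F(t)\|]+\E[\|R(t)\|]\le C\rho_1(N)\rho+\E[\|R(t)\|].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By conditioning on $X_0$ we may assume that $X_0=x$. Take $r=1$. Under~\eqref{eq:regime}, the claim follows from~\eqref{eq:master} and the first bound in~\eqref{eq:R}. Otherwise we use $\eps_N(t)\le\E[\|X(t)\|+\|X_N(t)\|]$ and~\eqref{eq:mom}. If $N^{1/2}<\|x\|\le N$, this gives $\eps_N(t)\le C\le C\|x\|^4N^{-2}$. If $\|x\|>N$ or $N<2m$, it gives $\eps_N(t)\le C(1+\|x\|)\le C(1+\|x\|^4)N^{-2}$.
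\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
{\bf The lower bound.} The function $\psi(y)=(1+\|P_N^\perp y\|^2)^{1/2}-1$ belongs to $\cT$ and vanishes at $X_N(t)$. By Lemma~\ref{lem:reg}(i),
\[
\E\bigl|\psi(X(t))-\psi(Z(t))\bigr|\le\tfrac12\E\bigl|\|P_N^\perp X(t)\|^2-\|P_N^\perp Z(t)\|^2\bigr|\le CN^{-1/2}\rho^2.
\]
Since $\sqrt{1+u}-1\ge u/2-u^2/8$ for $u\ge0$, and $Z(t)$ is Gaussian, one has
\[
\E[\psi(Z(t))]\ge\tfrac12(1-e^{-2\lambda_N\tau})\sigma_N^2-\tfrac38\sigma_N^4.
\]
This proves the lower bound in (i).

For the other claims we may assume~\eqref{eq:regime}, by~\eqref{eq:mom} and since $\rho\ge N^{-r}$. The upper bound in (i) then follows from~\eqref{eq:master} and the second bound in~\eqref{eq:R}. From now on $Q$ is diagonal, so that the $w_k$ are independent.

\smallskip
{\bf Treatment of $R$.} We first show that
\begin{equation}\label{eq:IG0}
\sup_{t\ge0}\tn{\cI G_0(t)}_p\le CN^{-1/2}\rho^2.
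\end{equation}
Write $G_0=G_1+2G_2$, where
\[
G_1=\sum_{l>N}(Z^{(l)})^2h_l^2,\qquad G_2=\sum_{l>N}\ \sum_{\ell<k<l}Z^{(k)}Z^{(l)}h_kh_l.
\]
One has $P_N\nabla G_1=0$ and $\|G_1\|_{L^1}=\|P_N^\perp Z\|^2$. So~\eqref{eq:heat} gives the required bound for $\cI G_1$.

The processes $Z^{(k)}Z^{(l)}$ in $G_2$ are mutually uncorrelated. The covariance of each at times $s,s'$ is at most $\frac{q_kq_l}{4\lambda_k\lambda_l}e^{-\lambda_N|s-s'|}$. Moreover, $\nabla(h_kh_l)$ is a sum of two terms $\pm(\lambda_j/2)^{1/2}h_j$, with $j=l\pm k$, and
\[
\lambda_j\int_0^t\!\!\int_0^te^{-\lambda_j(t-s)}e^{-\lambda_j(t-s')}e^{-\lambda_N|s-s'|}\,ds\,ds'\le\lambda_N^{-1}.
\]
Hence $\tn{\cI G_2(t)}_2\le CN^{-1}\sigma_\ell^2$. All moments of a Gaussian polynomial of fixed degree are equivalent~\cite[Theorem 5.10]{Janson}. Applied to $\|\cI G_2(t)\|^2$, this completes the proof of~\eqref{eq:IG0}.

The process $R-\cI G_0$ satisfies the equation of Theorem~\ref{thm:stab} with $G-G_0+b\,\cI G_0$ in place of $G$. Lemmas~\ref{lem:late} and~\ref{lem:layer} and the bound~\eqref{eq:IG0} therefore give
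\begin{equation}\label{eq:Rdiag}
R=\cO_x(\Theta_N).
\end{equation}

{\bf Treatment of $F$.} Replace $w_k$ by $-w_k$ for all $k>\ell$. This preserves the law of the noise. We mark the resulting processes with a tilde, and show that $F$ is almost odd under this change.

The process $X-\tilde X-2P_\ell^\perp Z$ satisfies the equation of Theorem~\ref{thm:stab} with coefficient $X+\tilde X$ and source $2(X+\tilde X)P_\ell^\perp Z$. Thus $X-\tilde X=\cO_x(\rho)$. Also $X-X_N=\cO_x(\bar\rho)$ by~\eqref{eq:late} and~\eqref{eq:R}, and likewise for $\tilde X-\tilde X_N$. It follows that
\begin{equation}\label{eq:flip}
X_N-\tilde X_N=\cO_x(\bar\rho),\qquad b-\tilde b=\cO_x(\bar\rho).
\end{equation}
Set $\Sigma=X_N+\tilde X_N$ and $\Phi=\cI(X_N^2+\tilde X_N^2)$. For $j\in\N$, the mild equation and~\eqref{eq:freq} give
\begin{align*}
P_{j\ell}^\perp\Sigma&=P_NP_{j\ell}^\perp(2e^{tA}x+\Phi),\\
P_{(j+1)\ell}^\perp\Phi&=\tfrac12P_{(j+1)\ell}^\perp\cI\bigl((X_N-\tilde X_N)^2+(P_\ell^\perp\Sigma)^2+2P_\ell\Sigma\,P_{j\ell}^\perp\Sigma\bigr).
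\end{align*}
The two squares have $L^1$ norms $\cO_x(\bar\rho^{\,2})$, by~\eqref{eq:flip} and Lemma~\ref{lem:reg}(i). Starting from $P_\ell^\perp\Phi=\cO(1)$, the first rule in~\eqref{eq:rule} gives by induction
\[
P_{j\ell}^\perp\Phi=\cO_x\bigl(N^{-1/2}\bar\rho^{\,2}+N^{-(j-1)/2}\bigr),\qquad1\le j\le2m.
\]
For $j=2m$ one has $j\ell=N$ and $N^{-(j-1)/2}=N^{-2r-1/2}\le N^{-1/2}\rho^2$. Therefore
\[
S_0+\tilde S_0=P_N^\perp(2e^{tA}x+\Phi)=\cO_x(N^{-1/2}\bar\rho^{\,2}).
\]
Next, for $j<m$,
\[
S_{j+1}+\tilde S_{j+1}=P_{N/2}^\perp\cI\bigl(P_\ell b\,(S_j+\tilde S_j)+P_\ell(\tilde b-b)\,\tilde S_j\bigr).
\]
By~\eqref{eq:rule}, \eqref{eq:late} and~\eqref{eq:flip}, the bound on $S_0+\tilde S_0$ extends to every $S_j+\tilde S_j$. Summing over $j$, we obtain
\begin{equation}\label{eq:odd}
F+\tilde F=S+\tilde S=\cO_x(N^{-1/2}\bar\rho^{\,2}).
\end{equation}

{\bf Conclusion.} Let $V=X_N+P_N^\perp Z$, so that $X=V+F+R$, and evaluate all processes at time $t$. For $\varphi\in\cT$,
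\[
\bigl|\E[\varphi(X)-\varphi(V)]\bigr|\le\E[\|R\|]+\tfrac12\E[\|F\|^2]+\bigl|\E[D\varphi(V).F]\bigr|.
\]
The pairs $(V,F)$ and $(\tilde V,\tilde F)$ have the same law, so
\[
2\,\E[D\varphi(V).F]=\E\bigl[(D\varphi(V)-D\varphi(\tilde V)).F\bigr]+\E\bigl[D\varphi(\tilde V).(F+\tilde F)\bigr].
\]
By~\eqref{eq:late}, \eqref{eq:flip} and~\eqref{eq:odd}, the absolute value of this expression is at most $C_xN^{-1/2}\bar\rho^{\,2}\le C_x\Theta_N$. With~\eqref{eq:late} and~\eqref{eq:Rdiag} this gives $d(X,V)\le C_x\Theta_N$.

Finally, $P_N^\perp Z$ is centered and independent of $X_N$, so Taylor's formula gives $d(V,X_N)\le\frac12\sigma_N^2$. Combined with the lower bound in (i), this completes the proof of (ii).
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

Corollary~\ref{cor:rates}(ii) shows that the orders $2\beta$ are attained. The following examples show that the rate $o(N^{-2})$, the order $1+\beta$, the fourth moment and the term $N^{-2}$ in Theorem~\ref{thm:main} are optimal as well.

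\begin{propo}\label{prop:opt}
Fix $t>0$.
\begin{enumerate}[(i)]
\item Let $X_0=0$. For every positive sequence $\delta_N\to0$ there is a diagonal trace-class $Q$ such that $\limsup_NN^2\eps_N(t)/\delta_N=\infty$.
\item Let $X_0=0$. For every $\beta>1$ there is a covariance $Q$ of rank one such that $\sigma_n=O(n^{-\beta})$ and $\liminf_NN^{1+\beta}\eps_N(t)>0$.
\item Let $Q=0$. For every $p\in[1,4)$ there is an initial value with $\E[\|X_0\|^p]<\infty$ such that $\sup_NN^2\eps_N(t)=\infty$.
\item Let $Q=0$. For every large $N$ there is a deterministic initial value with $\|x\|\le1$ such that $\eps_N(t)\ge c(t)N^{-2}$, where $c(t)>0$.
\end{enumerate}
\end{propo}

\begin{proof}
In this proof constants may depend on $t$.

(i) Choose integers $N_j$ with $N_{j+1}\ge2N_j$ and $\delta_{N_j}\le j^{-3}$. Set $q_{N_j+1}=j^{-2}$, and $q_k=0$ for all other $k$. Both $\sigma_{N_j}^2$ and $\rho_2(N_j)^2$ are comparable to $j^{-2}N_j^{-2}$. Theorem~\ref{thm:fine}(i) thus gives $\eps_{N_j}(t)\ge cj^{-2}N_j^{-2}$ for large $j$.

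(ii) Let $W^Q=w\sum_{j\ge0}4^{j(1-\beta)}h_{4^j}$, where $w$ is a standard Brownian motion. Then $\sigma_n$ and $\rho_r(n)$ are comparable to $n^{-\beta}$ for $r>\beta$. Let $k$ be the power of $4$ in $(N,4N]$. One has
\[
dX^{(k)}=(-\lambda_kX^{(k)}+B_k)\,ds+k^{1-\beta}dw,\qquad B_k=-\langle X^2,\nabla h_k\rangle.
\]
Let $n=k/3$. Neither $(P_nX)^2$ nor $P_nX\,P_n^\perp Z$ contains the frequency $k$, because $P_n^\perp Z$ contains only the modes $k,4k,16k,\dots$. Hence
\[
|B_k|\le Ck\bigl(\|X\|\,\|P_n^\perp(X-Z)\|+\|P_n^\perp X\|^2\bigr).
\]
Lemma~\ref{lem:reg}(i) gives $\E|B_k(s)|\le Ck^{1/2-\beta}$ and $\tn{X^{(k)}(s)}_2\le Ck^{-\beta}$ for $s\ge t/2$.

Let $f=\arctan$ and $u(s)=\E[f(X^{(1)}(s))X^{(k)}(s)]$. The drift of $f(X^{(1)})$ is bounded by $C(1+\|X\|^2)$. It\^o's formula therefore gives, for almost all $s\ge t/2$,
\[
u'(s)=-\lambda_ku(s)+k^{1-\beta}\E[f'(X^{(1)}(s))]+O(k^{1/2-\beta}).
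\]
By Jensen's inequality and~\eqref{eq:mom}, one has $\E[f'(X^{(1)}(s))]\ge c$. Integrating over $[t/2,t]$ gives $u(t)\ge ck^{-1-\beta}$ for large $k$. The function $\varphi(y)=\frac14f(y^{(1)})\sin(y^{(k)})$ belongs to $\cT$ and vanishes at $X_N(t)$. Thus $\eps_N(t)\ge\frac14u(t)-Ck^{-2\beta}$, and the claim follows since $2\beta>1+\beta$.

(iii) For $Q=0$ we use the Cole--Hopf formula. If $x=\nabla\log\theta_0$ with $\theta_0\in W^{1,2}$ positive on $[0,1]$, then the solution is $X^x(t)=\nabla\log\theta(t)$, where $\theta$ solves the Neumann heat equation with initial value $\theta_0$. For $a\in\{0,1\}$ set
\[
g_N(z)=\frac1N\sum_{N<k\le2N}\cos(k\pi z),\qquad\theta_N^a(z)=\Bigl(1+\frac N{1+N^2z^2}\Bigr)e^{ag_N(z)},\qquad x_N^a=\nabla\log\theta_N^a.
\]
One has $|x_N^0(z)|\le2N^2z/(1+N^2z^2)$ and $\|\nabla g_N\|^2\le CN$, so $\|x_N^a\|^2\le CN$. Moreover $P_Nx_N^0=P_Nx_N^1$, so the two Galerkin solutions coincide.

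Now $|g_N|\le1$, $g_N\to0$ in $L^2$, and $g_N(y/N)\to g(y)=\int_1^2\cos(\pi\kappa y)\,d\kappa$. Hence the measures $\theta_N^a\,dz$ converge weakly on $[0,1]$ to the sum of Lebesgue measure and an atom at $0$ of mass $c_a=\int_0^\infty e^{ag(y)}(1+y^2)^{-1}dy$. These masses differ, since
\[
c_1-c_0\ge\int_0^\infty\frac{g(y)}{1+y^2}\,dy=\frac\pi2\int_1^2e^{-\pi\kappa}\,d\kappa>0.
\]
Let $\mathsf p_t$ be the Neumann heat kernel with source at $0$, which is positive and not constant. The exact solutions at time $t$ converge uniformly to the two distinct functions $\nabla\mathsf p_t/(c_a^{-1}+\mathsf p_t)$. For large $N$, one of the two initial values $x=x_N^a$ therefore satisfies $\|X^x(t)-X_N^x(t)\|\ge c$.

Consider the Banach space of signed measures $\nu$ on $L^2$ with norm $\int(1+\|x\|^p)\,d|\nu|$. The linear maps $T_N\nu=N^2\int(X^x(t)-X_N^x(t))\,\nu(dx)$ into $L^2$ are bounded by~\eqref{eq:mom}. Testing on Dirac masses gives $\|T_N\|\ge cN^{2-p/2}\to\infty$. By the uniform boundedness principle, $\sup_N\|T_N\nu\|=\infty$ for some $\nu$. Passing to its positive or negative part and normalizing, we may assume that $\nu$ is a probability measure. If $X_0$ has law $\nu$, then linear test functions show that $N^2\eps_N(t)\ge\|T_N\nu\|$.

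(iv) Let $g=\cos((N+1)\pi\cdot)+\cos((N+2)\pi\cdot)$, $a=1/(10N)$ and $x=a\nabla g$. Then $\|x\|\le1$ and $X_N=0$. With $\theta_0=e^{ag}$ one has $0<\theta(t)\le2$ and
\[
-\frac1\pi\int_0^1\theta(t)X(t)\sin(\pi z)\,dz=\int_0^1\theta(t)\cos(\pi z)\,dz=e^{-\pi^2t}\Bigl(\frac{a^2}4+O(a^3)\Bigr).
\]
Hence $\eps_N(t)=\|X(t)\|\ge cN^{-2}$ for large $N$.
\end{proof}

\appendix
\section{Proof of the moment and regularity bounds}\label{app}

\subsection{An auxiliary damped equation}
Let $E=L^{16}(0,1;L^2)$, and fix a sufficiently small absolute constant $\epsilon>0$. For $\nu\in\N$ set
\begin{equation}\label{eq:Znu}
Z^\nu(t)=\int_0^te^{(t-s)(A-\nu)}dW^Q(s)=Z(t)-\nu\int_0^te^{(t-s)(A-\nu)}Z(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:mu}
The random variable $\mu=\min\{\nu\in\N:\|Z^\nu\|_E\le\epsilon\}$ has finite moments of all orders.
\end{lemma}

\begin{proof}
One has $\E[\|Z^\nu\|_E]\le C(\sum_kq_k/(\lambda_k+\nu))^{1/2}$, which is at most $\epsilon/2$ for large $\nu$. Let $\varkappa(t)^2=\sum_kq_ke^{-2\lambda_kt}$, so that $\|\varkappa\|_{L^2(0,\infty)}=\sigma_0$. Let $g$ belong to the unit ball of $E^*=L^{16/15}(0,1;L^2)$. Since $|Q_{kl}|\le\sqrt{q_kq_l}$, the variance of $\int_0^1\langle g,Z^\nu\rangle\,dt$ is at most
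\[
\int_0^1\Bigl(\int_s^1e^{-\nu(t-s)}\varkappa(t-s)\|g(t)\|\,dt\Bigr)^2ds\le\|e^{-\nu\cdot}\varkappa\|_{L^{16/9}(0,\infty)}^2\le\sigma_0^2\nu^{-1/8},
\]
by the inequalities of Young and H\"older. The Gaussian concentration inequality~\cite[Theorem 7.1]{Ledoux} states that the norm of a centered Gaussian vector exceeds its mean by $u>0$ with probability at most $e^{-u^2/(2v)}$, where $v$ is the supremum of these variances. Hence $\PP(\mu>\nu)\le\exp(-c\nu^{1/8})$ for large $\nu$.
\end{proof}

Let $\cI_\mu$ be defined as $\cI$, with $A-\mu$ in place of $A$. It satisfies~\eqref{eq:I8} with the same constant. For $M\in\N$, the contraction principle in the ball of radius $2\epsilon$ of $E$ gives a solution of
\[
Y_M=P_M\bigl(Z^\mu+\cI_\mu(Y_M^2)\bigr).
\]
It does not depend on $x$. By~\eqref{eq:I8} and~\eqref{eq:Znu},
\begin{equation}\label{eq:Y}
\|Y_M\|_E\le2\epsilon,\qquad\sup_{t\le1}\|Y_M(t)-P_MZ(t)\|\le1+\mu\|Z\|_E.
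\end{equation}
The construction is pathwise, and we never need $Y_M$ to be adapted.

\subsection{Proof of Lemma~\ref{lem:apriori}}
Set $\xi=C\mu(1+\|Z\|_E+\|Z(1)\|)$, with $C$ large. Let first $M\in\N$, and write $Y=Y_M$. The function $v=X_M-Y$ solves the ordinary differential equation
\[
\dot v=Av+P_M\nabla(v^2+2vY)+\mu Y,\qquad v(0)=P_Mx.
\]
Let $\phi\in P_ML^2$ be independent of time, and take the inner product with $v-\phi$. We use $\langle v^2,\nabla v\rangle=0$, $\|vY\|^2\le\|v\|\|\nabla v\|\|Y\|^2$ and Young's inequality to obtain
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|v-\phi\|^2\le-\frac12\|\nabla v\|^2+\langle v^2,\nabla\phi\rangle+C\|\nabla\phi\|^2+C\|Y\|^4\|v\|^2+\mu\|Y\|\|v-\phi\|,
\end{equation}
with absolute constants. Take $\phi=0$. For $\epsilon$ small, the inequalities of Poincar\'e and Gronwall give
\begin{equation}\label{eq:v}
\|v(t)\|\le2e^{-\pi^2t/2}\|x\|+\mu\quad(t\le1),\qquad\int_0^1\|\nabla v\|^2\,dt\le C(\|x\|+\mu)^2.
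\end{equation}
So $X_M$ exists on $[0,1]$, and~\eqref{eq:ap1} follows from~\eqref{eq:Y}.

To prove~\eqref{eq:ap2}, let $K\le M$ be a positive integer and let $K'=\lfloor K/2\rfloor+1$. Let $\mathcal J$ be the multiple of the Jackson kernel $(\sin(K'\pi z/2)/\sin(\pi z/2))^4$ which has integral one on $(0,1)$. It is a nonnegative cosine polynomial of degree at most $K$, and $\mathcal J(z)\le CK(1+Kz)^{-4}$. In particular $\int_0^1z\mathcal J(z)\,dz\le C_0/K$ for an absolute constant $C_0$. Set
\[
a=\frac K{2C_0},\qquad\phi(z)=a\int_0^z(\mathcal J(z')-1)\,dz'.
\]
Then $\phi\in P_ML^2$, $\|\phi\|\le a$ and $\|\nabla\phi\|^2\le CK^3$. Since $v(z)^2\le z\|\nabla v\|^2$, one has
\[
\langle v^2,\nabla\phi\rangle\le\tfrac12\|\nabla v\|^2-a\|v\|^2.
\]
By~\eqref{eq:energy}, the function $y=\|v-\phi\|^2$ thus satisfies
\[
\dot y\le(-cK+C\|Y\|^4)y+C\bigl(K^3+K^2\|Y\|^4+\mu^2\|Y\|^2\bigr).
\]
It follows that, for all $K\le M$ and $0\le s\le t\le1$,
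\begin{equation}\label{eq:down}
\|v(t)\|\le C\bigl(e^{-cK(t-s)}\|v(s)\|+K+\mu\bigr).
\end{equation}
Let $\|x\|\le M$, $t\in[\tau,1]$, $t_j=\frac t2(1+2^{-j})$ and $4^J\le M<4^{J+1}$. Apply~\eqref{eq:down} on $[t_{j+1},t_j]$ with $K=4^j$, for $0\le j<J$. Since $\|v(t_J)\|\le8\cdot4^J+\mu$ by~\eqref{eq:v}, we get
\[
\|v(t)\|\le\sum_{j=0}^JC^{j+1}e^{-c\tau(2^j-1)}(4^j+\mu).
\]
The sum is at most $\mu$ times a constant depending only on $\tau$. With~\eqref{eq:Y}, this proves~\eqref{eq:ap2}.

We turn to $M=\infty$. Let $V_M=X_M-P_MZ$. For $M<M'<\infty$,
\[
V_{M'}-V_M=(P_{M'}-P_M)\bigl(e^{tA}x+\cI(X_{M'}^2)\bigr)+P_M\cI\bigl((X_{M'}+X_M)(V_{M'}-V_M+(P_{M'}-P_M)Z)\bigr).
\]
The $X_M$ are bounded in $E$, and $\|P_M^\perp Z\|_E\to0$. Hence~\eqref{eq:I8} gives, as $M\to\infty$ and uniformly in $M'$ and $t\le1$,
\[
\|V_{M'}(t)-V_M(t)\|^8\le o(1)+C\int_0^t\|X_{M'}+X_M\|^8\|V_{M'}-V_M\|^8\,ds.
\]
By Gronwall's lemma, $V_M$ converges in $C([0,1];L^2)$. The limit provides a solution which satisfies~\eqref{eq:ap1} and~\eqref{eq:ap2}. The same argument gives uniqueness. Restarting at integer times gives a global solution. As a limit of Galerkin solutions, it is adapted and is a measurable function of the initial value and the noise.\qed

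\subsection{Proof of Lemma~\ref{lem:reg}}
We may assume that $p\ge4$. Consider, on some time interval starting at $0$, a process
\[
y=P_M\bigl(e^{tA}y_0+\zeta+\cI_\nu(y^2)\bigr),
\]
where $\nu\ge0$ may be random. Assume that $\sup_t\tn{y(t)}_p\le C$ and $\sup_t\tn{P_n^\perp\zeta(t)}_p\le C\sigma_n$, for all $p$ and $n$. Let $g_{n,p}(t)=\tn{e^{tA}P_n^\perp y_0}_p$ and $\kappa_n(t)=t^{-3/4}e^{-n^2t}$. By~\eqref{eq:heat} and~\eqref{eq:square}, the following inequality holds between functions of time:
\[
\tn{P_n^\perp(y-P_M\zeta)}_p\le g_{n,p}+C\kappa_n*\tn{P_{n/2}^\perp y}_{2p}.
\]
We iterate it $m=2r+1$ times, and use $\|\kappa_n\|_{L^1(0,\infty)}=Cn^{-1/2}$. For $n\ge1$, $n'=2^{-m}n$ and $p'=2^mp$, this gives
\begin{equation}\label{eq:tail}
\tn{P_n^\perp(y-P_M\zeta)}_p\le C\sum_{j=0}^{m-1}\kappa_{n'}^{*j}*g_{n',p'}+C\bigl(n^{-1/2}\sigma_{n'}+n^{-m/2}\bigr).
\end{equation}
The last term is at most $Cn^{-1/2}\rho_r(n)$.

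{\bf Proof of (iii).} Apply~\eqref{eq:tail} to $y=X_M$, with constants depending on $\|x\|$. Then use Young's inequality and $\|g_{n',p'}\|_{L^2(0,\infty)}\le C\chi_r(n,x)$.

{\bf Proof of (i).} Apply~\eqref{eq:tail} to $y=X_M(\tau/2+\cdot)$. By~\eqref{eq:mom}, the constants do not depend on $x$. The sum in~\eqref{eq:tail} is at most $Ce^{-cn^2t}$. So is $\tn{P_n^\perp e^{tA}Z(\tau/2)}_p$, which accounts for the difference between $\zeta$ and $Z(\tau/2+\cdot)$. Taking $t\ge\tau/2$ proves the first two bounds.

Next, $\sum_{n=1}^Nn(1\wedge k/n)^4\le C(k\wedge N)^2$. Hence~\eqref{eq:Nnorm} and the second bound with $r=2$ give
\begin{equation}\label{eq:sumN}
\tn{\,|X_M(t)|_N}_p^2\le CN^{-2}\sum_{n=1}^Nn\rho_2(n)^2\le C\rho_1(N)^2.
\end{equation}
For the last bound let $h=N^{-2}$, and write the mild equation on $[t,t+h]$. One has $\|(e^{hA}-I)X(t)\|\le C|X(t)|_N$. The stochastic integral is Gaussian, with second moment at most $\sum_kq_k(h\wedge\lambda_k^{-1})\le C\rho_1(N)^2$. In the nonlinear term write $X^2=X\,P_NX+X\,P_N^\perp X$. By~\eqref{eq:Bern} and~\eqref{eq:heat}, its norm is at most
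\[
C\int_t^{t+h}\bigl(N(t+h-s)^{-1/2}+(t+h-s)^{-3/4}\bigr)\|X(s)\|\,|X(s)|_N\,ds.
\]
The kernel has bounded integral, so~\eqref{eq:mom} and~\eqref{eq:sumN} conclude.

{\bf Proof of (ii).} Let $M\in\N$. By~\eqref{eq:Znu}, Lemma~\ref{lem:mu} and H\"older's inequality, one has $\tn{P_n^\perp Z^\mu(t)}_p\le C\sigma_n$ for $t\le1$. By~\eqref{eq:Y}, the bound~\eqref{eq:tail} therefore applies to $y=Y_M$, with $y_0=0$. As in~\eqref{eq:sumN}, it gives $\sup_{t\le1}\tn{\,|Y_M(t)|_N}_p\le C\rho_1(N)$. The first claim follows from this, from $|v|_N\le N^{-1}\|\nabla v\|$ and from~\eqref{eq:v}. For $M=\infty$ we use Fatou's lemma.

Finally, $Z^{(k)}$ has the law of $(q_k/\lambda_k)^{1/2}$ times a standard Ornstein--Uhlenbeck process started at $0$ and run at speed $\lambda_k$. Covering $[0,\lambda_k]$ by unit intervals gives
\[
\Tn{\sup_{t\le1}|Z^{(k)}(t)|}_p^2\le C\lambda_k^{2/p}\frac{q_k}{\lambda_k}\le Ck\frac{q_k}{\lambda_k}.
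\]
Summing over $k\le N$ yields $\tn{\sup_{t\le1}\|P_NZ(t)\|}_p\le CN^{1/2}$. With~\eqref{eq:ap1}, this proves the second claim.\qed

\end{document}
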